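\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Fourier interpolation from an inequality on the semicircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Radchenko--Viazovska formula, which recovers an
even Schwartz function from the values that it and its Fourier transform take
at $0,\sqrt1,\sqrt2,\dots$. The interpolation basis comes from an $L^2$
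inequality on the unit semicircle, which follows at once from Cauchy's theorem.
No modular kernel is needed, and the only modular form in the proof is the
theta series.
\end{abstract}
\maketitle

\section{Introduction}
We normalize the Fourier transform by
\[
\wh f(\xi)=\int_{-\infty}^{\infty}f(x)e^{-2\pi i\xi x}\,dx .
\]
The Poisson summation formula is a linear relation between the values of $f$
and $\wh f$ at the integers. Radchenko and Viazovska~\cite{RV} discovered that
the values at the square roots of the integers determine an even Schwartz
function completely. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
There are even Schwartz functions $a_0,a_1,\ldots\colon\RR\to\RR$ such that
\begin{equation}\label{eq:main}
f(x)=\sum_{n=0}^{\infty}a_n(x)f(\sqrt n)
    +\sum_{n=0}^{\infty}\wh{a}_n(x)\wh f(\sqrt n)
\end{equation}
for every even Schwartz function $f$ and every $x\in\RR$. Both series converge
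absolutely.
\end{theorem}

The proof also yields the uniform bound $a_n(x)=O(n^2)$ of~\cite{RV}. A few
more lines give the second result of that paper, according to which Poisson
summation is the only constraint on the data in~\eqref{eq:main}.

\begin{theorem}\label{thm:iso}
The map $f\mapsto\big((f(\sqrt n))_{n\ge0},(\wh f(\sqrt n))_{n\ge0}\big)$ is an
isomorphism from the space of even Schwartz functions onto the space of pairs of
rapidly decreasing sequences $\big((x_n),(y_n)\big)$ with
$\sum_{n\in\ZZ}x_{n^2}=\sum_{n\in\ZZ}y_{n^2}$.
\end{theorem}

As in~\cite{RV}, we first prove~\eqref{eq:main} for the Gaussians
$e_\tau(x)=e^{i\pi\tau x^2}$, $\Im\tau>0$. This amounts to finding a
decomposition
\begin{equation}\label{eq:split}
e^{i\pi\tau x^2}=A(\tau)+(-i\tau)^{-1/2}B(-1/\tau),
\end{equation}
where $A$ and $B$ are power series in $e^{i\pi\tau}$ with polynomially bounded
coefficients. Our observation is that, on the unit semicircle, Cauchy's theorem
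makes the two terms on the right orthogonal (apart from their constant terms)
with respect to a complex weight whose argument never exceeds $\pi/4$ in
absolute value. Hence the $L^2$ norm of each term is at most $\sqrt2$ times that
of their sum, and \eqref{eq:split} can be solved by a bounded operator on $L^2$.

Let us compare this with earlier work. In~\cite{RV}, and in the generalization
by Bondarenko, Radchenko and Seip~\cite{BRS}, equation~\eqref{eq:split} is
solved by integrating against a two-variable kernel built from weakly
holomorphic modular forms, and the main labor is to estimate this integral near
the cusp~$1$. Hedenmalm and Montes-Rodr\'{\i}guez~\cite{HM} treat the analogous
equation of weight zero by Schwarz reflection of harmonic functions.
Hedenmalm~\cite{He} treats all real weights, by a Cauchy splitting with growth
estimates in the coordinate given by the modular lambda function.
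Gerbelli-Gauthier and Venkatesh~\cite{GV} deduce Theorem~\ref{thm:iso} from the
cohomology of a Fuchsian group with coefficients in the Weil representation.
Poincar\'e series give formulas for radial functions in dimensions at
least~$5$~\cite{St} and, with more work, in dimensions $3$ and~$4$~\cite{RS}.
The present proof needs no lambda function or other Hauptmodul, no weakly
holomorphic forms, no estimate of a modular kernel at a cusp, and no group
theory.

Several of our ingredients are borrowed. The reduction to~\eqref{eq:split}, and
the plan of continuing and estimating the solution by iterating its functional
equation, come from~\cite{RV}; the iteration is also the ``fly-catcher
algorithm'' of~\cite{HM}. Deriving a norm inequality from Cauchy's theorem and
a weight of small argument is an idea that goes back to M.~Riesz~\cite{Ri} and
to Helson and Szeg\H{o}~\cite{HS}. Lemma~\ref{lem:dense} is in essence a case of
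Walsh's theorem on harmonic approximation~\cite{Wa}, and we prove it with
logarithmic potentials, following Carleson~\cite{Ca}. What appears to be new is
Lemma~\ref{lem:key} and its use in place of the modular kernel.

Section~\ref{sec:prelim} contains the notation and two standard estimates. In
Section~\ref{sec:decomp} we solve~\eqref{eq:split} on the semicircle, and in
Section~\ref{sec:basis} we define the functions $a_n$. Their growth in $n$ is
estimated in Section~\ref{sec:growth}, and both theorems are proved in
Section~\ref{sec:proof}. No result from the papers just cited is assumed.

\section{Periodic functions and the theta series}\label{sec:prelim}

\subsection{Notation}
Let $\HH$ be the upper half-plane, and put $q=q(\tau)=e^{i\pi\tau}$. The
constants implied by $\ll$ are absolute unless a subscript says otherwise. We
use the two involutions
\[
(SF)(\tau)=(-i\tau)^{-1/2}F(-1/\tau),\qquad F^*(\tau)=\ol{F(-\ol\tau)},
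\]
where the square root is the principal one. They commute with each other. The
first is related to the Fourier transform by the formula
$\wh{e_\tau}=(-i\tau)^{-1/2}e_{-1/\tau}$.

Let $C$ be the semicircle $z=ie^{it}$, $|t|<\pi/2$, oriented from $-1$ to $1$,
and let $\|\cdot\|$ be the norm of $L^2(C)$ with respect to arc length. On $C$
we have $-1/z=-\ol z$ and $-iz=e^{it}$. Thus both involutions are isometries of
$L^2(C)$, and
\begin{equation}\label{eq:onC}
dz=e^{it}|dz|,\qquad \ol{SF}=e^{it/2}F^*\qquad\text{on }C.
\end{equation}

The region above $C$ and its even translates is
\[
\Omega=\{\tau\in\HH : |\tau-2j|>1\text{ for all }j\in\ZZ\}.
\]
Let $\ol\Omega$ be its closure in $\CC$, and let $\Alg$ be the algebra of
bounded, continuous, $2$-periodic functions on $\ol\Omega$ that are holomorphic
in $\Omega$. It is stable under $A\mapsto A^*$. We write $\ol\Alg$ for the
closure of $\Alg$ in $L^2(C)$.

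\subsection{The Cauchy integral}
For $F\in L^2(C)$, $n\ge0$ and $\tau\in\Omega$ put
\[
c_n(F)=\frac12\int_C F(z)e^{-i\pi nz}\,dz,\qquad
\wt F(\tau)=\frac12\int_C\frac{F(z)\,dz}{1-e^{i\pi(\tau-z)}} .
\]
The function $\wt F$ is holomorphic and $2$-periodic in $\Omega$, and it equals
$\sum_{n\ge0}c_n(F)q^n$ for $\Im\tau>1$. A function $A\in\Alg$ is itself a power
series in $q$ for $\Im\tau>1$, and by Cauchy's theorem its coefficients are the
numbers $c_n(A)$. Therefore $\wt A=A$ in $\Omega$.

\begin{lemma}\label{lem:cauchy}
If $F\in L^2(C)$, $\tau\in\Omega$ and $|\Re\tau|\le1$, then
\[
|\wt F(\tau)|\ll\|F\|\,\big(1+(|\tau|^2-1)^{-1/2}\big).
\]
\end{lemma}
\begin{proof}
For $z\in C$ we have
$|1-e^{i\pi(\tau-z)}|^{-2}\ll1+\sum_{j=-1}^{1}|\tau-2j-z|^{-2}$. Now use the
Cauchy--Schwarz inequality and
\[
\int_{|z|=1}\frac{|dz|}{|\tau-2j-z|^{2}}=\frac{2\pi}{|\tau-2j|^2-1}
\le\frac{2\pi}{|\tau|^2-1}.\qedhere
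\]
\end{proof}

\subsection{The theta series}
Let $\theta=\sum_{n\in\ZZ}q^{n^2}$. Clearly $\theta^*=\theta$, and Poisson
summation gives $S\theta=\theta$. We need only one more property.

\begin{lemma}\label{lem:theta}
If $\tau\in\ol\Omega$ and $y=\Im\tau>0$, then $|\theta(\tau)|\ll e^{-1/(4y)}$.
In particular, $\theta$ belongs to $\Alg$ once we set it equal to $0$ at the odd
integers.
\end{lemma}
\begin{proof}
We may assume that $y\le1$ and that $\tau=1+w$ with $|\Re w|\le1$. Since
$\tau\in\ol\Omega$, we have $1-|\Re w|\ge\sqrt{1-y^2}\ge1-y$. Hence
$|\Re w|\le y$ and $\Im(-1/w)\ge1/(2y)$. By Poisson summation,
\[
|\theta(\tau)|=\Big|\sum_{n\in\ZZ}(-1)^ne_w(n)\Big|
=|w|^{-1/2}\Big|\sum_{n\in\ZZ}e_{-1/w}\big(n+\tfrac12\big)\Big|
\ll y^{-1/2}e^{-\pi/(8y)}\ll e^{-1/(4y)}.\qedhere
\]
\end{proof}

\section{A decomposition on the semicircle}\label{sec:decomp}
We call a pair $A,B\in\Alg$ \emph{balanced} if $c_0(A)=c_0(B)$. The whole proof
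rests on the following lemma.

\begin{lemma}\label{lem:key}
If $A,B$ is a balanced pair and $\phi=A+SB$ on $C$, then
\[
\|A\|\le\sqrt2\,\|\phi\|\qquad\text{and}\qquad\|\theta A\|\le\|\theta\phi\|.
\]
\end{lemma}
\begin{proof}
Let $W$ be $1$ or $\theta^2$, and put $\omega=e^{it/2}W$. The function $AB^*W$
lies in $\Alg$ and has constant term $|c_0(A)|^2$. So by~\eqref{eq:onC},
\[
\int_C A\,\ol{SB}\,\omega\,|dz|=\int_C AB^*W\,dz=2|c_0(A)|^2\ge0,
\]
and consequently
\[
\int_C|A|^2\,\Re\omega\,|dz|\le\Re\int_C A\,\ol\phi\,\omega\,|dz|
\le\int_C|A|\,|\phi|\,|\omega|\,|dz| .
\]
If $W=1$, then $|\omega|=1$ and $\Re\omega=\cos(t/2)\ge1/\sqrt2$. If
$W=\theta^2$, then $\omega=|\theta|^2$, because \eqref{eq:onC} gives
$\ol\theta=e^{it/2}\theta$. In both cases the Cauchy--Schwarz inequality
completes the proof.
\end{proof}

\begin{lemma}\label{lem:dense}
The functions $A+SB$, where $A,B$ is a balanced pair, are dense in $L^2(C)$.
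\end{lemma}
\begin{proof}
Replacing $A,B$ by $A+c\theta,\,B-c\theta$ does not change $A+SB$, and a
suitable constant $c$ makes any pair balanced. So it suffices to show that a
function $h\in L^2(C)$ orthogonal to both $\Alg$ and $S\Alg$ is zero.

On $C$ we have $S(\theta q^n)=\theta\ol q^{\,n}$, so $h$ is orthogonal to
$\theta q^n$ and to $\theta\ol q^{\,n}$ for all $n\ge0$. The map $q$ is
injective on $C$, and $J=q(C)\cup\{-1\}$ is a piecewise smooth Jordan curve in
the closed unit disk. Let $\mu$ be the image under $q$ of the measure
$\theta\ol h\,|dz|$. Then $\int w^n\,d\mu(w)=\int\ol w^{\,n}\,d\mu(w)=0$ for all
$n\ge0$. Consider the potential
\[
U(\zeta)=\int_J\log|\zeta-w|\,d\mu(w),
\]
which is harmonic off $J$. It is continuous on all of $\CC$. Indeed, $\mu$ has
a square-integrable density with respect to arc length, so by Cauchy--Schwarz
the part of $J$ where $|\zeta-w|<\delta$ contributes $o(1)$ as $\delta\to0$,
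uniformly in $\zeta$.

Expanding the logarithm in powers of $w$ and $\ol w$ shows that $U(\zeta)=0$ for
$|\zeta|>1$. Hence $U$ vanishes outside $J$ by real analyticity, on $J$ by
continuity, and inside $J$ by the maximum principle. Thus $2\pi\mu=\Delta U=0$
in the sense of distributions. Since the zeros of $\theta$ in $\HH$, if any, are
isolated, $h=0$ almost everywhere.
\end{proof}

\begin{proposition}\label{prop:P}
There is a linear operator $P\colon L^2(C)\to\ol\Alg$ of norm at most $\sqrt2$
such that $P(A+SB)=A$ for every balanced pair. For all $\phi\in L^2(C)$,
\begin{equation}\label{eq:P}
P\phi+SPS\phi=\phi,\qquad\|\theta P\phi\|\le\|\theta\phi\|,\qquad
P(\phi^*)=(P\phi)^* .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:key} the map $A+SB\mapsto A$ is well defined and bounded, and
by Lemma~\ref{lem:dense} it extends to $L^2(C)$. If $\phi=A+SB$, then
$S\phi=B+SA$ and $\phi^*=A^*+SB^*$. Together with Lemma~\ref{lem:key} this
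gives~\eqref{eq:P} on a dense subspace, and hence everywhere.
\end{proof}

\section{The interpolation basis}\label{sec:basis}
For $x\in\RR$ let $\phi_x(z)=e_z(x)$, so that $(S\phi_x)(z)=\wh{e_z}(x)$. We
define
\[
a_n(x)=c_n(P\phi_x),\qquad n\ge0 .
\]

\begin{proposition}\label{prop:basis}
Each $a_n$ is a real, even Schwartz function, and $\wh a_n(x)=c_n(PS\phi_x)$.
Moreover, for every $l\ge0$,
\begin{equation}\label{eq:decay}
|a_n^{(l)}(x)|+|\wh a_n^{\,(l)}(x)|\ll_l e^{2\pi n-|x|/2}.
\end{equation}
\end{proposition}
\begin{proof}
The function $a_n$ is even because $\phi_{-x}=\phi_x$. It is real because
$\phi_x^*=\phi_x$, the operator $P$ commutes with $*$, and
$c_n(F^*)=\ol{c_n(F)}$.

Let $A\in\Alg$. On the line $\Im\tau=2$ we have $|\theta|>1/2$, so
Lemma~\ref{lem:cauchy}, applied to $\theta A$, gives $|A|\ll\|\theta A\|$ there.
Computing the coefficients on this line, we get
$|c_n(A)|\ll e^{2\pi n}\|\theta A\|$. This inequality extends to $\ol\Alg$, and
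then \eqref{eq:P} gives $|c_n(P\phi)|\ll e^{2\pi n}\|\theta\phi\|$ for all
$\phi\in L^2(C)$. By the Riesz representation theorem there is $u_n\in L^2(C)$
such that
\begin{equation}\label{eq:riesz}
c_n(P\phi)=\int_C u_n\,\theta\,\phi\,|dz|\quad\text{for all }\phi\in L^2(C),
\qquad\|u_n\|\ll e^{2\pi n}.
\end{equation}
For $z\in C$ and $y=\Im z$, Lemma~\ref{lem:theta} and the inequality
$1/(4y)+\pi x^2y\ge|x|$ give
\[
|\theta(z)\,e_z^{(l)}(x)|\ll_l(1+|x|)^l\,e^{-1/(4y)-\pi x^2y}\ll_l e^{-|x|/2}.
\]
The same holds with $\wh{e_z}$ in place of $e_z$, since $\Im(-1/z)=y$. So, after
putting $\phi=\phi_x$ in~\eqref{eq:riesz}, we may differentiate and take the
Fourier transform in $x$ under the integral sign. The remaining claims follow.
\end{proof}

\section{Analytic continuation and growth}\label{sec:growth}
In this section we pass from the semicircle to the half-plane and prove the
following.

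\begin{theorem}\label{thm:growth}
We have $|a_n(x)|+|\wh a_n(x)|\ll(1+n)^2$ for all $n\ge0$ and $x\in\RR$, and
\eqref{eq:main} holds for $f=e_\tau$, for every $\tau\in\HH$.
\end{theorem}

Fix $x\in\RR$ and $\eps=\pm1$, and put $\psi=\phi_x+\eps S\phi_x$ and $F=P\psi$.
Note that $\psi$ is holomorphic in $\HH$, that $S\psi=\eps\psi$, and that
$|\phi_x|\le1$ in $\HH$. By Propositions~\ref{prop:P} and~\ref{prop:basis},
\begin{equation}\label{eq:F}
F+\eps SF=\psi\ \text{ in }L^2(C),\qquad\|F\|\ll1,\qquad
c_n(F)=a_n(x)+\eps\,\wh a_n(x).
\end{equation}
We first continue $\wt F$ across the semicircle.

\begin{lemma}\label{lem:cross}
The function $\wt F$ extends holomorphically to a neighborhood of $C$, and below
$C$ the extension equals $\psi-\eps S\wt F$. On $\ol\Omega\cap\HH$ we have
$|\wt F(\tau)|\ll1+1/\Im\tau$.
\end{lemma}
\begin{proof}
Let $\tau_0\in C$, and let $D$ be the disk with center $\tau_0$ and radius
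$r=(\Im\tau_0)^2/4$. Since $|\Re\tau_0|\le1-2r$, and $|z|\ge3/4$ on $\ol D$,
both $\ol D$ and its image under $z\mapsto-1/z$ lie in the half-strip
$\{z\in\HH:|\Re z|<1\}$. Define $G$ on $\ol D\smallsetminus C$ to be $\wt F$
above $C$ and $\psi-\eps S\wt F$ below $C$.

Choose $F_j\in\Alg$ with $F_j\to F$ in $L^2(C)$ and $\|F_j\|\ll1$, and define
$G_j$ from $F_j$ in the same way. By Lemma~\ref{lem:cauchy}, on
$\ol D\smallsetminus C$ we have $G_j\to G$ pointwise and
$|G_j(z)|\ll\big||z|^2-1\big|^{-1/2}$. This majorant is integrable over
$\partial D$. Indeed, writing $z=\tau_0(1+re^{is})$ and recalling that
$r\le1/4$, we find that its mean value is
\begin{equation}\label{eq:mean}
\frac{r^{-1/2}}{2\pi}\int_0^{2\pi}|2\cos s+r|^{-1/2}\,ds\ll r^{-1/2}.
\end{equation}
Adding Cauchy's formulas for the two parts of $D\smallsetminus C$, we get
\[
2\pi i\,G_j(\tau)=\int_{\partial D}\frac{G_j(z)}{z-\tau}\,dz
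+\int_{C\cap D}\frac{(F_j+\eps SF_j-\psi)(z)}{z-\tau}\,dz,
\qquad\tau\in D\smallsetminus C.
\]
As $j\to\infty$, the last integral tends to $0$ by~\eqref{eq:F}. By dominated
convergence, $G$ is therefore the Cauchy integral of its values on $\partial D$.
So it extends holomorphically to $D$, and by~\eqref{eq:mean} we have
$|G(\tau)|\ll r^{-1/2}$ for $|\tau-\tau_0|\le r/2$.

To prove the last claim, we may assume by periodicity and Lemma~\ref{lem:cauchy}
that $|\Re\tau|\le1$ and $1\le|\tau|\le2$. Take $\tau_0=\tau/|\tau|$, so that
$r^{-1/2}\le4/\Im\tau$. If $|\tau|-1\le r/2$, we have just shown that
$|\wt F(\tau)|\ll r^{-1/2}$. Otherwise the same bound follows from
Lemma~\ref{lem:cauchy}.
\end{proof}

The set $\HH\smallsetminus\ol\Omega$ is the disjoint union of the open
half-disks $|\tau-2j|<1$, $j\in\ZZ$. On the $j$-th of them we put
$\sigma\tau=-1/(\tau-2j)$.

\begin{lemma}\label{lem:steps}
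Let $\tau\in\HH$ and $y=\Im\tau\le1$. Then $\sigma^N\tau\in\ol\Omega$ for some
$N=N(\tau)\ge0$. The heights $y_m=\Im\sigma^m\tau$ satisfy $y\le y_N\le1/y$ and
$y_m^{-2}>N-m$ for $0\le m<N$. In particular, $N<y^{-2}$.
\end{lemma}
\begin{proof}
Consider a single step, starting without loss of generality from a point with
$|\tau|<1$. The new height is $y'=y/|\tau|^2$, so $y<y'\le1/y$. Suppose that
$\sigma\tau\notin\ol\Omega$. Since $|\sigma\tau|>1$, we must then have
$|\Re\sigma\tau|>1$, that is, $|\tau|^2<|\Re\tau|$. Hence
$|\tau|^4<(\Re\tau)^2<1-y^2$, and so $(y')^{-2}<y^{-2}-1$.

Thus $y_m^{-2}$ drops by more than $1$ at every step that does not land in
$\ol\Omega$. On the other hand, it exceeds $1$ as long as
$\sigma^m\tau\notin\ol\Omega$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We extend $\wt F$ from $\ol\Omega\cap\HH$ to a $2$-periodic function on $\HH$ by
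induction on $N$, using the rule
\begin{equation}\label{eq:rule}
\wt F(\tau+2j)=\psi(\tau)-\eps(-i\tau)^{-1/2}\wt F(-1/\tau),
\qquad|\tau|<1,\ j\in\ZZ.
\end{equation}
By Lemma~\ref{lem:cross}, the extension is holomorphic near every point of
$\ol\Omega\cap\HH$. By~\eqref{eq:rule}, it is holomorphic near $\tau$ whenever it
is holomorphic near $\sigma\tau$. So it is holomorphic in $\HH$. It follows that
the identities $\wt F=\sum_nc_n(F)q^n$ and $\wt F+\eps S\wt F=\psi$ hold
throughout $\HH$. Averaging the second one over $\eps=\pm1$ and
using~\eqref{eq:F}, we obtain
\[
e_\tau(x)=\sum_{n\ge0}a_n(x)e^{i\pi n\tau}
+(-i\tau)^{-1/2}\sum_{n\ge0}\wh a_n(x)e^{-i\pi n/\tau},
\]
which is~\eqref{eq:main} for $f=e_\tau$.

Now put $M(\tau)=(\Im\tau)^{1/4}|\wt F(\tau)|$. Since $|\phi_x|\le1$ and
$(\Im\tau)^{1/4}|\tau|^{-1/2}=(\Im(-1/\tau))^{1/4}$, the rule~\eqref{eq:rule}
gives $M(\tau)\le M(\sigma\tau)+2(\Im\sigma\tau)^{1/4}$ for
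$\tau\notin\ol\Omega$. For $y=\Im\tau\le1$, Lemmas~\ref{lem:cross}
and~\ref{lem:steps} then yield
\[
M(\tau)\le M(\sigma^N\tau)+2\sum_{m=1}^{N}y_m^{1/4}
\ll y_N^{1/4}+y_N^{-3/4}+\sum_{1\le k<y^{-2}}k^{-1/8}\ll y^{-7/4}.
\]
Thus $|\wt F(\tau)|\ll y^{-2}$, and computing the coefficients on the line
$\Im\tau=y$ gives $|c_n(F)|\ll e^{\pi ny}y^{-2}$. With $y=1/(1+n)$ this becomes
$|a_n(x)+\eps\,\wh a_n(x)|\ll(1+n)^2$, for both signs $\eps$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:iso}}\label{sec:proof}
Let $\Sch$ be the Schwartz space, with its usual topology.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functions $a_n$ are real, even and Schwartz by Proposition~\ref{prop:basis}.
Fix $x$. By Theorem~\ref{thm:growth}, the series in~\eqref{eq:main} converge
absolutely, and the difference $\Lambda(f)$ of the two sides is a continuous
linear functional on the even Schwartz functions. We extend $\Lambda$ to a
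tempered distribution by letting it vanish on odd functions.

By the same theorem, $\Lambda(e_\tau)=0$ for all $\tau\in\HH$. The map
$\tau\mapsto e_\tau$ is holomorphic with values in $\Sch$. Differentiating at
$\tau=i$, we see that $\Lambda$ annihilates $u\mapsto u^ke^{-\pi u^2}$ for all
even $k\ge0$, and by parity for odd $k$ as well. Hence all Taylor coefficients
at $0$ of the entire function
$\zeta\mapsto\Lambda(e^{-\pi u^2-2\pi i\zeta u})$ vanish. On the real line this
function is the Fourier transform of the distribution $e^{-\pi u^2}\Lambda$,
which is therefore zero. So $\Lambda$ vanishes on the dense subspace
$C_c^\infty(\RR)$ of $\Sch$, and $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The map is continuous, it takes values in the stated space by Poisson summation,
and it is injective by Theorem~\ref{thm:main}. We construct a continuous inverse.

For $|x|\ge8\pi n$ the right-hand side of~\eqref{eq:decay} is at most
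$e^{-|x|/4}$. Together with Theorem~\ref{thm:growth} this gives
\[
\sup_x|a_n^{(l)}(x)|\ll_l\int_{-\infty}^{\infty}|\xi|^l|\wh a_n(\xi)|\,d\xi
\ll_l(1+n)^{l+3}.
\]
Splitting at $|x|=8\pi n$ once more, we get
$\sup_x|x^ka_n^{(l)}(x)|\ll_{k,l}(1+n)^{k+l+3}$, and likewise for $\wh a_n$. So
for rapidly decreasing sequences the series $f=\sum_n(x_na_n+y_n\wh a_n)$
converges in $\Sch$, and its sum depends continuously on the sequences.

For $m\ge1$ we have $\phi_{\sqrt m}=q^m$, and the pair $q^m,0$ is balanced. Hence
$a_n(\sqrt m)=\delta_{n,m}$ and $\wh a_n(\sqrt m)=0$, which gives
$f(\sqrt m)=x_m$ and $\wh f(\sqrt m)=y_m$. The function $\phi_0=1$ comes from the
balanced pair $1-\theta/2,\ \theta/2$. So $\sum_na_n(0)q^n=1-\theta/2$ and
$\sum_n\wh a_n(0)q^n=\theta/2$, and therefore
\[
x_0-f(0)=\wh f(0)-y_0=\frac12\sum_{n\in\ZZ}(x_{n^2}-y_{n^2})=0 .\qedhere
\]
\end{proof}

\section{Concluding remarks}
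The proofs above do not depend on the following two observations.

\subsection*{The closed form of the basis}
Our functions $a_n$ are the same as those of~\cite{RV}. The forms $g=g_n^\eps$
constructed there are holomorphic and $2$-periodic, decay at the cusp $1$, and
satisfy $g(-1/z)=\eps(-iz)^{3/2}g(z)$. In our notation their expansions are
$g_n^+=q^{-n}+O(q)$ and $g_n^-=q^{-n}+O(1)$, with $g_0^-=0$. For a balanced pair,
the substitution $z\mapsto-1/z$ and Cauchy's theorem give
\[
\frac12\int_Cg_n^\eps\,(A+SB)\,dz=\frac12\int_Cg_n^\eps\,(A+\eps B)\,dz
=c_n(A)+\eps\,c_n(B).
\]
By Lemma~\ref{lem:dense} it follows that
$a_n(x)+\eps\,\wh a_n(x)=\frac12\int_Cg_n^\eps(z)e^{i\pi x^2z}\,dz$, which is how
the basis is defined in~\cite{RV}.

\subsection*{Odd functions}
We indicate the changes that lead to the formula for odd functions
\cite[Theorem~7]{RV}. The Gaussians are replaced by $xe_\tau(x)$, and the
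exponent $-1/2$ in the definition of $S$ by $-3/2$. In Lemma~\ref{lem:key} one
takes $\omega=e^{-it/2}W$ with $W=1$ or $W=\theta$. By Jacobi's product formula
$\theta$ has no zeros on $C$, so $\arg\theta=-t/4$ there, and
$|\arg\omega|\le3\pi/8$. This gives both inequalities, with other constants and
with the weight $|\theta|^{1/2}$ in place of $\theta$, which is enough for
Proposition~\ref{prop:basis}. In Lemma~\ref{lem:dense} one uses $\theta^3$ in
place of $\theta$, and in Section~\ref{sec:growth} one puts
$M=(\Im\tau)^{3/4}|\wt F|$. The basis functions are then $x\,c_n(P\phi_x)$.

\end{document}
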